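\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\be}{{\bf e}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bg}{{\bf g}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ev}{\mathcal{E}}
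\newcommand{\eps}{\varepsilon}
\newcommand{\TB}{{\rm TB}}
\newcommand{\HTB}{H^{\rm TB}_\sharp}
\newcommand{\He}{H^\lambda_{\rm edge}}
\newcommand{\Hb}{H^\lambda_{\rm bulk}}
\newcommand{\Ha}{H^\lambda_{\rm atom}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\title[Edge states up to the Dirac points]{Edge states of sharply terminated continuum graphene, up to the Dirac points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Schroedinger operator $-\Delta+\lambda^2V_\sharp$ on $L^2(\R^2)$, where $V_\sharp$ is a sum of identical wells centered at the sites of a honeycomb which lie in a half-plane. For the zigzag edge, Fefferman and Weinstein constructed edge states with parallel quasi-momentum in a compact subinterval of $(2\pi/3,4\pi/3)\setminus\{\pi\}$, for $\lambda$ above a threshold which depends on the subinterval. Under the same hypotheses we prove that, above a single threshold, low-lying edge states exist if and only if the quasi-momentum lies in $(2\pi/3,4\pi/3)$. The edge state curve is analytic on the closed interval and ends exactly at the Dirac points. Near the Dirac energy, the corresponding statement holds for every rational edge of zigzag type. For radial wells we compute the dispersion of the curve, whose sign changes when the radius of the well crosses an explicit value. We also prove, for radial wells, that the armchair edge carries exactly one edge state in the central gap for every nonzero quasi-momentum, although its tight-binding limit has none.
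\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Much of what is known about the boundaries of graphene comes from the nearest neighbor tight-binding model. In that model a zigzag edge carries a flat band of zero energy {\it edge states}, indexed by the parallel quasi-momenta $k\in(2\pi/3,4\pi/3)$, and an armchair edge carries no edge states \cite{NFDD,GP}. The model is the limit, as $\lambda\to\infty$, of a continuum Schroedinger operator with wells of depth $\lambda^2$. Fefferman and Weinstein \cite[Theorem 1.2]{FW} showed that zigzag edge states persist in the continuum. If $\mathscr{I}$ is a compact subinterval of $(2\pi/3,4\pi/3)\setminus\{\pi\}$ and $\lambda>\lambda_\star(\mathscr{I})$, then each $k\in\mathscr{I}$ supports a continuum edge state close to the discrete one.

The dependence on $\mathscr{I}$ reflects a real difficulty. At $k=2\pi/3$ and $4\pi/3$ the spectral gap closes at a {\it Dirac point}. For fixed $\lambda$ and $k$ near these values, the error of the tight-binding approximation is larger than the gap. Moreover, the continuum operator lacks the chiral symmetry which pins the discrete band at zero energy. Convergence in norm therefore does not tell us where the edge state curve ends, or whether there are weakly bound states which the limit does not see.

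{\it We answer these questions for fixed large $\lambda$, uniformly in $k$. For edges of zigzag type, the tight-binding model gives the interval of existence exactly. For the armchair edge, it misses an entire curve of edge states.}

\subsection{Mathematical setup}

Let $\fv_1=(\sqrt3/2,1/2)$, $\fv_2=(0,1)$ and $\Lambda=\Z\fv_1\oplus\Z\fv_2$. The honeycomb is
\[
\HH=\Lambda\cup(\be+\Lambda),\qquad \be=\tfrac13(\fv_1+\fv_2),\qquad d=|\be|=1/\sqrt3 .
\]
The smallest distances between its sites are $d$, $1$ and $2d$. Let $(E_0^\lambda,p_0^\lambda)$, with $p_0^\lambda>0$ normalized in $L^2(\R^2)$, be the ground state eigenpair of $\Ha=-\Delta+\lambda^2V_0$. Our standing hypotheses are those of \cite{FW}.
\begin{itemize}
\item[(PW)] $V_0$ is smooth, $-1\le V_0\le0$, and $V_0$ is invariant under rotation by $\pi/3$. Its radius $r_0=\max\{|\bx|:\bx\in\supp V_0\}$ is less than the universal constant $r_{\rm cr}\in[0.33d,0.5d)$ of \cite{FLW}.
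\item[(GS)] $E_0^\lambda\le-c_{\rm gs}\lambda^2$ for large $\lambda$.
\item[(EG)] $\Ha-E_0^\lambda\ge c_{\rm gap}>0$ on the orthogonal complement of $p_0^\lambda$, for large $\lambda$.
\end{itemize}
The first and second neighbor {\it hopping coefficients} are
\[
\rho_\lambda=\int\lambda^2|V_0(\by)|\,p_0^\lambda(\by)\,p_0^\lambda(\by-\be)\,d\by,\qquad
\rho'_\lambda=\int\lambda^2|V_0(\by)|\,p_0^\lambda(\by)\,p_0^\lambda(\by-\fv_1)\,d\by .
\]
By \cite[Proposition 4.1]{FLW}, $e^{-C\lambda}\lesssim\rho_\lambda\lesssim e^{-c\lambda}$. The two lowest bands of the bulk Hamiltonian $\Hb=-\Delta+\lambda^2\sum_{\omega\in\HH}V_0(\cdot-\omega)$ touch at the {\it Dirac energy} $E_D^\lambda=E_0^\lambda+O(e^{-c\lambda}\rho_\lambda)$; see \cite{FLW} or Proposition \ref{els} below.

A {\it rational edge} is specified by a basis $\bv_1,\bv_2$ of $\Lambda$ and a number $t_0$. With $\ell$ the linear form given by $\ell(\bv_1)=1$, $\ell(\bv_2)=0$, set
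\[
\HH_\sharp=\{\omega\in\HH:\ell(\omega)\ge t_0\},\qquad V_\sharp=\sum_{\omega\in\HH_\sharp}V_0(\cdot-\omega),\qquad \He=-\Delta+\lambda^2V_\sharp .
\]
Then $\HH_\sharp=\{\bv_A,\bv_B\}+\N_0\bv_1+\Z\bv_2$, with one base point in each sublattice. We name the sublattices so that $\delta=\ell(\bv_B-\bv_A)\ge0$. Thus $\delta\in\{0,\frac13,\frac23\}$. Following \cite{FFW}, the edge is of {\it zigzag type} if $\delta\ne0$ and of {\it armchair type} if $\delta=0$. Define
\[
\J=(\tfrac{2\pi}3,\tfrac{4\pi}3)\ \text{ if }\delta=\tfrac13,\qquad
\J=(-\tfrac{2\pi}3,\tfrac{2\pi}3)\ \text{ if }\delta=\tfrac23,\qquad
\J=\emptyset\ \text{ if }\delta=0 .
\]
The {\it classical zigzag edge}, studied in \cite{FW}, has $(\bv_1,\bv_2)=(\fv_1,\fv_2)$ and $\delta=\frac13$. The {\it classical armchair edge} has $(\bv_1,\bv_2)=(\fv_1,\fv_1+\fv_2)$. For both, $\bv_A=0$ and $\bv_B=\be$.

For $k\in\R/2\pi\Z$, let $L^2_k$ be the space of functions with $\Psi(\bx+\bv_2)=e^{ik}\Psi(\bx)$ which are square integrable over the cylinder $\R^2/\Z\bv_2$. Define $l^2_k(\HH_\sharp)$ and $l^2_k(\HH)$ in the same way. We write $\He(k)$ and $\Hb(k)$ for the Hamiltonians acting in $L^2_k$. An edge state is an eigenfunction of $\He(k)$; its eigenvalue may be isolated or embedded.

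The tight-binding Hamiltonian $\HTB(k)$ is the nearest neighbor adjacency operator on $l^2_k(\HH_\sharp)$. For $k\in\J$ its null space is spanned by a unit vector $\alpha^\TB(k)$, and otherwise it is trivial; see \cite{FFW}.

\subsection{Main results}

All constants depend only on $V_0$ and the edge, unless stated otherwise.

\begin{theorem}[Edge states on the whole interval]\label{main}
Let the edge be of zigzag type. There exist $\lambda_\star,\eta,c>0$ and a complex neighborhood $\mathscr{U}$ of $\overline\J$ such that the following holds for all $\lambda>\lambda_\star$.
\begin{enumerate}
\item If $k\in\J$, then $\He(k)$ has exactly one eigenvalue $E^\lambda(k)$ in the interval $|E-E_D^\lambda|\le\eta\rho_\lambda$. It is simple and isolated. If $k\notin\J$ (mod $2\pi$), there is no eigenvalue in this interval.
\item $E^\lambda$ extends holomorphically to $\mathscr{U}$, where $|E^\lambda-E_D^\lambda|\lesssim e^{-c\lambda}\rho_\lambda$. At both endpoints of $\J$ it equals $E_D^\lambda$.
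\item Uniformly in $k\in\J$, the eigenfunction may be chosen so that
\[
\Psi^\lambda_k=\sum_{\omega\in\HH_\sharp}\alpha^\TB_\omega(k)\,p_0^\lambda(\cdot-\omega)+O_{L^2_k}(e^{-c\lambda}).
\]
\end{enumerate}
\end{theorem}

For the classical edge we can leave the window $|E-E_D^\lambda|\le\eta\rho_\lambda$. Call an energy {\it low-lying} if $E\le E_0^\lambda+c_0$, where $c_0>0$ is the $\lambda$-independent constant of Proposition \ref{els}.

\begin{theorem}[The classical zigzag edge]\label{classical}
Consider the classical zigzag edge. Let $0<\theta<1$ and $\lambda>\lambda_\star(\theta)$.
\begin{enumerate}
\item If $\He(k)$, $k\in[0,2\pi]$, has a low-lying eigenvalue $E$ not given by Theorem \ref{main}, then $|k-\pi|<\theta$ and $\big||E-E_D^\lambda|-\rho_\lambda\big|<\theta\rho_\lambda$. In particular, low-lying edge states exist if and only if $2\pi/3<k<4\pi/3$.
\item If $V_0(-x_1,x_2)=V_0(x_1,x_2)$, then Theorem \ref{main} gives the entire low-lying discrete spectrum of $\He(k)$, for every $k$.
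\end{enumerate}
\end{theorem}

The dispersion of the curve results from two competing effects. One is the second neighbor hopping $\rho'_\lambda$. The other is the lowering of the energy of an orbital by adjacent wells, of which an edge site has fewer. To measure it, let $\varphi=p_0^\lambda(\cdot-\be)-p_0^\lambda(\cdot-R\be)$, where $R$ is the rotation by $2\pi/3$. Since $V_0\varphi\perp p_0^\lambda$, we may define
\begin{equation}\label{sigma}
\sigma_\lambda=\frac12\int\lambda^2|V_0|\,\varphi^2+\frac12\Big\langle\lambda^2V_0\varphi,(\Ha-E_0^\lambda)^{-1}\lambda^2V_0\varphi\Big\rangle,
\qquad\gamma_\lambda=\rho'_\lambda-\sigma_\lambda .
\end{equation}
Let $\mathcal{C}$ be the part of the adjacency operator of $\HH$ which maps $\HH_\sharp$ to $\HH\setminus\HH_\sharp$. Let $\mathcal{D}$ be multiplication, on $\HH_\sharp$, by the number of nearest neighbors in $\HH\setminus\HH_\sharp$. For $k\in\J$ set
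\[
\mathfrak{a}(k)=\|\mathcal{C}\alpha^\TB(k)\|^2,\qquad \mathfrak{b}(k)=\langle\alpha^\TB(k),\mathcal{D}\alpha^\TB(k)\rangle .
\]
We shall see that both functions are comparable to $\dist(k,\partial\J)$.

\begin{theorem}[Dispersion]\label{dispersion}
Let $V_0$ be radial, and let $r_\star=\frac1{\sqrt3}-\frac12\approx0.134\,d$. As $\lambda\to\infty$, the ratio $\sigma_\lambda/\rho'_\lambda$ tends to $0$ if $r_0\le r_\star$ and to $\infty$ if $r_0>r_\star$. For any edge of zigzag type, uniformly in $k\in\J$,
\begin{equation}\label{disp}
E^\lambda(k)-E_D^\lambda=\big(\sigma_\lambda\mathfrak{b}(k)-\rho'_\lambda\mathfrak{a}(k)\big)\big(1+O(e^{-c\lambda})\big).
\end{equation}
Thus, for large $\lambda$, the curve lies strictly below $E_D^\lambda$ if $r_0\le r_\star$ and strictly above it if $r_0>r_\star$. For the classical zigzag edge,
\[
E^\lambda(k)-E_D^\lambda=\gamma_\lambda\,(1+2\cos k)\,\big(1+O(e^{-c\lambda})\big).
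\]
\end{theorem}

\begin{theorem}[Armchair edges]\label{armchair}
There exist $\lambda_\star,\eta>0$ such that the following holds for $\lambda>\lambda_\star$.
\begin{enumerate}
\item For an edge of armchair type and $|k|\le\pi$, $\He(k)$ has no eigenvalue with $|E-E_D^\lambda|\le\eta\rho_\lambda|k|$.
\item Let $V_0$ be radial and consider the classical armchair edge. For every $k\in(0,2\pi)$, the two lowest bands of $\Hb(k)$ are separated by a gap $(E_-(k),E_+(k))$, where
\[
E_\pm(k)=E_D^\lambda\pm\rho_\lambda\sin(k/2)\,\big(1+O(e^{-c\lambda})\big).
\]
In this gap $\Hb(k)$ has no spectrum, while $\He(k)$ has exactly one eigenvalue $E^\lambda_{\rm ac}(k)$. It is simple and, uniformly in $k$,
\begin{equation}\label{binding}
|E^\lambda_{\rm ac}(k)-E_\pm(k)|=\frac{\gamma_\lambda^2}{2\rho_\lambda}\,\sin\frac k2\,\Big(3+\sin^2\frac k2\Big)\big(1+O(e^{-c\lambda})\big),
\end{equation}
with the sign $+$ if $r_0\le r_\star$ and the sign $-$ if $r_0>r_\star$.
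\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main}(2) establishes the analyticity anticipated in \cite[Remark 1.5]{FW}. For radial wells, Theorem \ref{dispersion} gives the size, sign and shape of the variation anticipated in \cite[Remark 1.4]{FW}.
\end{remark}

\begin{remark}
It was announced in \cite[Remark 1.8]{FW} that the armchair edge has no edge states with energies near $E_0^\lambda$. Theorem \ref{armchair}(1) proves such a statement in a range which shrinks with $k$. The range has to shrink: by part (2), $E^\lambda_{\rm ac}(k)\to E_D^\lambda$ as $k\to0$. In particular, for radial wells and any fixed $\eta>0$, the interval $|E-E_0^\lambda|\le\eta\rho_\lambda$ contains armchair edge state energies once $\lambda$ is large.
\end{remark}

\begin{remark}[What is not proved]
Theorem \ref{classical} does not exclude further eigenvalues near the two points $(\pi,E_D^\lambda\pm\rho_\lambda)$, where the tight-binding bands have zero width. For mirror symmetric wells such eigenvalues would have to be embedded. Our constants are not uniform in the direction of the edge.
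\end{remark}

\subsection{Relation to previous work}

The tight-binding limit was justified for the bulk honeycomb in \cite{FLW}, for the classical zigzag edge in \cite{FW}, and for general arrays of wells by Shapiro and Weinstein \cite{SW}. The closest result to Theorem \ref{main} known to us is \cite[Theorem 1.2]{FW}, which it contains. Edge modes of a different continuum model, a thin hexagonal domain, are constructed in \cite{DF}.

The zero energy states of the discrete model were classified for all rational edges by Fefferman, Fliss and Weinstein \cite{FFW}, after the physics papers \cite{AB,DUM}. Section \ref{tb} rederives what we need of this, using winding numbers as in \cite{DUM}. The effective Dirac boundary conditions of \cite{AB} suggest that edge state curves should emanate from Dirac points. The profile $1+2\cos k$ was found by Sasaki, Murakami and Saito \cite{SMS}, by first order perturbation theory in a lattice model with second neighbor hopping. Theorem \ref{dispersion} shows that this mechanism governs the continuum model for $r_0\le r_\star$, and that it gives the wrong sign for wider wells. That a modified armchair edge can bind states in a lattice model is known; see \cite{MRS}. In Theorem \ref{armchair} the edge is not modified.

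Our reduction to the lattice is a multiple scattering expansion, in the tradition of \cite{KR}. It replaces the resolvent kernel estimates of \cite{FW}. The main step is in Section \ref{exist}. Near a Dirac point, we describe the slowly varying part of a solution by an exact $2\times2$ transfer matrix, which is a right root of the bulk symbol in the sense of the theory of operator pencils \cite{Ma}. Its eigenvalues have branch points at the band edges, but the matrix itself is holomorphic. This yields a holomorphic equation for the edge state curve which remains valid as the gap closes. The proof of Theorem \ref{armchair}(2) uses Simon's weak coupling method \cite{Si}.

\subsection{Outline of the paper}

Section \ref{tb} treats the tight-binding model. Section \ref{reduction} reduces the continuum problem to the lattice, and Section \ref{matrix} states two propositions on the reduced operator. Theorems \ref{main}--\ref{armchair} are deduced from them in Sections \ref{exist}--\ref{arm}. The two propositions are proved in Section \ref{proofs}.

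\subsection{Notation}

We take $\lambda$ large and usually drop it from $E_0,E_D,p_0,\rho,\rho',\sigma,\gamma$. Positive constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, are independent of $\lambda$, $k$ and $E$. We write $\eps=e^{-c\lambda}$, where $c$ may decrease from line to line. For $r>0$, $l^2_r$ is the space of sequences $(\alpha_n)_{n\ge0}$ with $\|\alpha\|_r^2=\sum r^{-2n}|\alpha_n|^2<\infty$. Statement numbers in \cite{FW} refer to the arXiv version.

\section{Tight-binding for rational edges}\label{tb}

We identify $\alpha\in l^2_k(\HH_\sharp)$ with the sequence $\alpha_n=(\alpha_n^A,\alpha_n^B)^\top$, $n\ge0$, of its values at $\bv_A+n\bv_1$ and $\bv_B+n\bv_1$. The Toeplitz operator with {\it symbol} $t(z)=\sum_nt_nz^n$ has the matrix $(t_{n'-n})_{n,n'\ge0}$. We recall a classical fact \cite{BS}. If a scalar Laurent polynomial $t$ has no zero on $|z|=r$ and has winding number $\nu$ there, then its Toeplitz operator is Fredholm on $l^2_r$, with kernel of dimension $\max(\nu,0)$ and cokernel of dimension $\max(-\nu,0)$.

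Let $\bv_A+n_i\bv_1+l_i\bv_2$, $i=1,2,3$, be the nearest neighbors of $\bv_B$ in $\HH$. Their barycenter is $\bv_B$, so $\sum n_i=3\delta$. The operator $\HTB(k)$ is Toeplitz with symbol
\[
h(k,z)=\begin{pmatrix}0&f(-k,1/z)\\ f(k,z)&0\end{pmatrix},\qquad f=f_1+f_2+f_3,\quad f_j(k,z)=z^{n_j}e^{ikl_j}.
\]
For real $k$ we have $f(-k,1/z)=\overline{f(k,1/\bar z)}$.

For real $k$ and $|z|=1$, let $\chi$ be the character of $\Lambda$ with $\chi(\bv_1)=z$, $\chi(\bv_2)=e^{ik}$. Then $|f|=|1+\chi(\fv_1)+\chi(\fv_2)|$. So $f$ vanishes exactly when $\{\chi(\fv_1),\chi(\fv_2)\}=\{e^{\pm2\pi i/3}\}$. These two characters are complex conjugate, invariant under $R$, and take values in the cube roots of unity. We call the corresponding pairs $(k,z)$ the Dirac points. Let $\wind_r(k)$ be the winding number of $f(k,\cdot)$ on $|z|=r$.

\begin{lemma}\label{wind}
\begin{enumerate}
\item If $(k_\star,z_\star)$ is a Dirac point, then $z_\star$ is a simple zero of $f(k_\star,\cdot)$. Its continuation $z^A(k)$ satisfies ${\rm Re}\,(\log z^A)'(k_\star)\ne0$.
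\item For zigzag type, one Dirac point lies over each endpoint of $\J$. For armchair type, both lie over $k=0$. For all other $k$, $\wind_1(k)$ equals $1$ on $\J$ and $0$ off $\J$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a Dirac point, the real linear map $\R^3\ni x\mapsto\sum x_jf_j$ has kernel $\R(1,1,1)$. The vectors $(n_j)$, $(l_j)$ and $(1,1,1)$ are independent. Hence $\sum n_jf_j=z\partial_zf$ and $\sum l_jf_j=-i\partial_kf$ are independent over $\R$. This proves (1), and shows that $1/f$ is integrable on the torus.

The pair $(f_2/f_1,f_3/f_1)$ is uniformly distributed on the torus. So the three functions $f_j/f$ have the same mean, which must be $1/3$. Therefore the mean of $\wind_1(k)$, which is the mean of $z\partial_zf/f$, equals $\sum n_j/3=\delta$.

If the Dirac points lie over $k=0$, then $\wind_1$ is a constant integer, so $\wind_1=\delta=0$. Otherwise they lie over $\pm2\pi/3$. By (1), $\wind_1$ then takes two consecutive values, on arcs of lengths $2\pi/3$ and $4\pi/3$. Its mean is not an integer, so $\delta\in\{\frac13,\frac23\}$. The two values are thus $0$ and $1$, and the value $1$ is taken on the arc of length $2\pi\delta$.
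\end{proof}

If $k$ does not lie below a Dirac point, it follows that $\HTB(k)$ is Fredholm on $l^2$. It has a one-dimensional kernel, supported on $A$-sites, if $k\in\J$, and is invertible otherwise.

\begin{lemma}\label{weighted}
Let $(k_\star,z_j)$, $1\le j\le J$, be the Dirac points over $k_\star$, so that $J=1$ for zigzag type and $J=2$ for armchair type. Choose $r\in(1,2]$ so that $f(k_\star,\cdot)$ has no other zero in $1/r\le|z|\le r$. Then $\HTB(k_\star)$ is injective on $l^2_{1/r}$ and surjective on $l^2_r$. Its kernel in $l^2_r$ is spanned by one sequence supported on $A$-sites and, if $J=2$, one supported on $B$-sites.
\end{lemma}

\begin{proof}
Each of the $J$ zeros crosses the unit circle as $k$ crosses $k_\star$. By Lemma \ref{wind}(2), the pair $(\wind_{1/r},\wind_r)$ at $k_\star$ must be $(0,1)$ if $J=1$ and $(-1,1)$ if $J=2$. For the other entry of $h$ the corresponding pair is $(-\wind_r,-\wind_{1/r})$.
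\end{proof}

\section{Lyapunov--Schmidt reduction; formulation as a problem on the lattice}\label{reduction}

Let $v=\lambda|V_0|^{1/2}$ and $\mathfrak{h}=L^2(\{|\bx|\le r_0\})$. For complex $E$ with $|E-E_0|\le1$, the operator $G_E=(-\Delta-E)^{-1}$ is convolution with $G_E(\bx)=(2\pi)^{-1}K_0(\kappa|\bx|)$. Here $\kappa=\sqrt{-E}$, and ${\rm Re}\,\kappa\asymp\lambda$ by (GS). Let $g(\bu)$ be the operator on $\mathfrak{h}$ with kernel $v(\bx)G_E(\bx-\by-\bu)v(\by)$, and let $g_0=g(0)$. The transpose of $g(\bu)$ is $g(-\bu)$. Since $2r_0<d$,
\begin{equation}\label{g-bd}
\|g(\bu)\|\lesssim\lambda^2e^{-{\rm Re}\,\kappa\,(|\bu|-2r_0)}\lesssim e^{-c\lambda|\bu|},\qquad|\bu|\ge d .
\end{equation}

\subsection{A single well}

Set $\fn=\|vp_0\|^2$, so that $|E_0|\le\fn\le\lambda^2$. We have $p_0=G_{E_0}v^2p_0$. Thus at $E=E_0$ the compact operator $g_0\ge0$ has the eigenvalue $1$, with unit eigenvector $\fn^{-1/2}vp_0$.

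Put $t=1+c_{\rm gap}\lambda^{-2}$. By (EG), the operator $-\Delta+t\lambda^2V_0\ge\Ha-c_{\rm gap}$ has at most one eigenvalue below $E_0$. By the Birman--Schwinger principle, all other eigenvalues of $g_0$ are therefore at most $1/t$. Also $\|g_0(E)-g_0(E_0)\|\lesssim\lambda^{-2}|E-E_0|$.

Hence there is $c_1>0$ such that, for $|E-E_0|\le c_1$, the eigenpair continues holomorphically to a simple eigenpair $(\mu(E),\phi(E))$ with $\int\phi^2=1$. Let $N=N(E)$ be $0$ on $\phi$ and $(1-g_0)^{-1}$ on the complementary spectral subspace. Then
\[
|\mu-1|\lesssim\lambda^{-2},\qquad\|\phi\|\lesssim1,\qquad\|N\|\lesssim\lambda^2 .
\]
The function $\phi$ is real for real $E$ and has all the symmetries of $V_0$. Since $\mu'(E_0)=\|G_{E_0}v\phi\|^2=1/\fn$, Cauchy's estimate gives
\begin{equation}\label{mu}
\fn\,\mu'(E)=1+O(|E-E_0|),\qquad|E-E_0|\le c_1/2 .
\end{equation}

\subsection{The sum over paths}

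Let $\Gamma=\HH_\sharp$ or $\HH$, and let $k$ be real. On $l^2_k(\Gamma;\mathfrak{h})$ define $(\bg F)_\omega=\sum_{\omega'\ne\omega}g(\omega'-\omega)F_{\omega'}$. By \eqref{g-bd}, $\|N\bg\|\lesssim\eps$. By the Birman--Schwinger principle, $E$ lies in the $L^2_k$ spectrum of the Hamiltonian with wells on $\Gamma$ if and only if $1-g_0-\bg$ is not invertible. Null vectors $F$ correspond bijectively to eigenfunctions
\[
\Psi=\fn^{1/2}G_E\sum_\omega(vF_\omega)(\cdot-\omega).
\]

Let $(\Phi\alpha)_\omega=\alpha_\omega\phi$ and $(\Phi^\top F)_\omega=\int\phi F_\omega$. The equation $(1-g_0-\bg)F=0$ is equivalent to $F=(1-N\bg)^{-1}\Phi\alpha$ together with $M_\Gamma(E)\alpha=0$, where
\[
M_\Gamma(E)=\fn\big[\mu(E)-1+\Phi^\top\bg(1-N\bg)^{-1}\Phi\big].
\]
Indeed $-M_\Gamma/\fn$ is the Schur complement of $1-g_0-\bg$. The two operators are invertible simultaneously, and
\begin{equation}\label{schur}
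(1-g_0-\bg)^{-1}=(1-N\bg)^{-1}N-\fn\,(1-N\bg)^{-1}\Phi\,M_\Gamma^{-1}\,\Phi^\top(1-\bg N)^{-1}.
\end{equation}
If $|E-E_0|\lesssim\rho$, the eigenfunction associated with a null vector $\alpha$ satisfies
\begin{equation}\label{psi}
\Psi=\sum_{\omega}\alpha_\omega\,p_0(\cdot-\omega)+O_{L^2_k}(\eps\|\alpha\|).
\end{equation}

A {\it path} is a sequence of sites $\varpi=(\omega_0,\dots,\omega_l)$, $l\ge1$, with nonzero steps $\bu_j=\omega_j-\omega_{j-1}$. Its length is $|\varpi|=\sum|\bu_j|\ge ld$, and its weight is
\[
w(\varpi)=\fn\int\phi\;g(\bu_1)Ng(\bu_2)N\cdots Ng(\bu_l)\phi .
\]
By \eqref{g-bd}, $|w(\varpi)|\le e^{-c\lambda|\varpi|}$ for $|E-E_0|\le c_1$. Expanding the Neumann series shows that $M_\Gamma$ is given by the $k$-independent matrix
\begin{equation}\label{paths}
M_\Gamma(\omega,\omega')=\fn(\mu-1)\delta_{\omega\omega'}+\sum_{\varpi\subset\Gamma\ \text{from $\omega$ to $\omega'$}}w(\varpi).
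\end{equation}
The weights do not depend on $\Gamma$. So the edge and bulk matrices differ only through paths which leave $\HH_\sharp$.

\section{Matrix elements of the reduced operator}\label{matrix}

Write $E=E_D+\rho\Omega$, and let $\M(k,\Omega)$ be the operator on $l^2(\N_0;\C^2)$ with entries
\begin{equation}\label{fiber}
\M^{II'}_{nn'}(k,\Omega)=\rho^{-1}\sum_{l\in\Z}e^{ikl}M_{\HH_\sharp}(\bv_I+n\bv_1,\ \bv_{I'}+n'\bv_1+l\bv_2),\qquad I,I'\in\{A,B\}.
\end{equation}
For real $k$, its null vectors correspond to the edge states of energy $E$.

\begin{definition}
An operator on $l^2(\N_0;\C^2)$ {\it has size} $\tau$ if its matrix is $t_{n'-n}+\mathcal{K}_{nn'}$, where $|t_n|\le\tau4^{-|n|}$ and $|\mathcal{K}_{nn'}|\le\tau4^{-n-n'}$. This splitting is unique. We call $\sum t_nz^n$ the symbol and $\mathcal{K}$ the corner part.
\end{definition}

Such an operator has norm $O(\tau)$ on $l^2_r$ for $\frac12\le r\le2$, and its symbol is holomorphic for $\frac14<|z|<4$.

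\begin{proposition}[General wells]\label{els}
We have $E_D=E_0+O(\eps\rho)$, and the following holds.
\begin{enumerate}
\item For $|{\rm Im}\,k|<1$ and $|\Omega|<9$, we have $\M(k,\Omega)=\HTB(k)+\Omega+\mathcal{P}(k,\Omega)$. Here $\mathcal{P}$ is holomorphic, has size $O(\eps)$, and is self-adjoint for real $k,\Omega$.
\item The symbol $m(k,\Omega,z)=\sum m_nz^n$ of $\M$ is that of the bulk operator $\rho^{-1}M_\HH$. Its two diagonal entries are equal, and $m(k_\star,0,z_\star)=0$ at both Dirac points.
\item There is $c_0>0$ such that, for $\Gamma=\HH$ and $\HH_\sharp$, the spectrum in $(-\infty,E_0+c_0]$ lies in $|\Omega|<5$, and $\|M_\Gamma(E_0\pm c_0)^{-1}\|\lesssim1$.
\end{enumerate}
\end{proposition}

Let $k$ and $\Omega$ be real. Then $m(k,\Omega,1/\bar z)=m(k,\Omega,z)^*$, and so
\begin{equation}\label{symm}
\text{the zeros of $\det m(k,\Omega,\cdot)$ are symmetric under $z\mapsto1/\bar z$.}
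\end{equation}
The energy $E$ lies in the spectrum of $\Hb(k)$ exactly when one of these zeros is on the unit circle. We recall that the essential spectrum of $\He(k)$ is the union of the spectra of $\Hb(k)$ and of $-\Delta\ge0$ on $L^2_k$.

\begin{proposition}[Radial wells]\label{els-rad}
Let $V_0$ be radial. Then $\sigma/\rho'\to0$ if $r_0\le r_\star$, and $\sigma/\rho'\to\infty$ if $r_0>r_\star$. Moreover $e^{-C\lambda}\lesssim|\gamma|\asymp\rho'+\sigma\lesssim\eps\rho$. For real $k$ and real $\Omega$ with $|\Omega|<9$,
\begin{equation}\label{refined}
\M=\theta_0+\theta_1\HTB+\theta_2(\HTB)^2+\rho^{-1}\big(\rho'\,\mathcal{C}^*\mathcal{C}-\sigma\,\mathcal{D}\big)+\mathcal{R}.
\end{equation}
Here the $\theta_j$ are real scalars depending on $\Omega$, with $\theta_0=\Omega(1+O(\eps))$, and $\mathcal{R}$ has size $O(\eps|\gamma|/\rho)$.
\end{proposition}

\section{Existence of edge states on the whole interval; proof of Theorem \ref{main}}\label{exist}

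We work near a point $(k_0,0)$ with $k_0$ real, in complex neighborhoods which are independent of $\lambda$. Each object below is obtained from $\M$ by a Neumann series, a contour integral or the implicit function theorem, with $\mathcal{P}$ as a small parameter. It is therefore holomorphic in $(k,\Omega)$. It also differs by $O(\eps)$ from the object obtained for $\mathcal{P}=0$, which we mark with the superscript TB. We shall twice use the following consequence of Rouch\'e's theorem.

\medskip\noindent{\bf (R)} Let $\Ev=\Ev^\TB+O(\eps)$ be a holomorphic scalar function, with $\Ev^\TB(k,0)\equiv0$ and $\partial_\Omega\Ev^\TB(k_0,0)\ne0$. Then, near $(k_0,0)$, the zero set of $\Ev$ is the graph of a holomorphic function $\Omega(k)=O(\eps)$.

\subsection{Away from the Dirac points}\label{away}

Suppose $k_0$ does not lie below a Dirac point. If $k_0\notin\J$, then $\HTB(k_0)$ is invertible, and so is $\M$ near $(k_0,0)$.

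Let $k_0\in\J$ and $\alpha^0=\alpha^\TB(k_0)$. The system
\[
\M\alpha=\Ev\alpha^0,\qquad\langle\alpha^0,\alpha\rangle=1
\]
has a unique solution $(\alpha,\Ev)\in l^2\times\C$ near $(k_0,0)$. The kernel of $\M$ is nontrivial exactly when $\Ev=0$, and it is then spanned by $\alpha$. We have $\Ev^\TB(k,0)\equiv0$ and $\Ev^\TB(k_0,\Omega)=\Omega$. By (R) there is a unique eigenvalue curve $\Omega(k)=O(\eps)$. The null vector on it is within $O(\eps)$ of a multiple of $\alpha^\TB(k)$. The eigenvalue is isolated, since $\det m\ne0$ on the unit circle.

\subsection{An exact transfer matrix near a Dirac point}

Let $k_\star$, $z_j$, $J$ and $r$ be as in Lemma \ref{weighted}. Both types of edge are allowed in this subsection.

\begin{lemma}\label{slow}
For $(k,\Omega)$ near $(k_\star,0)$ there are $2\times2$ matrices $Z_j(k,\Omega)$, $1\le j\le J$, with the following properties.
\begin{enumerate}
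\item $Z_j(k_\star,0)=z_jI$. The eigenvalues of $Z_j$ are the zeros of $\det m$ near $z_j$.
\item For real $k$, $Z_j^\TB(k,0)=\diag\big(z_j^A(k),1/\overline{z_j^A(k)}\big)$. The matrix $\partial_\Omega Z_j^\TB(k_\star,0)$ is invertible and off-diagonal.
\item The kernel of $\M$ in $l^2_r$ has dimension $J$ and a holomorphic basis. Each of its elements has the form
\begin{equation}\label{expansion}
\alpha_n=\sum_{j=1}^JZ_j^n\xi_j+\beta_n,\qquad\xi_j\in\C^2,\quad\beta\in l^2_{1/r},
\end{equation}
where $\xi_j$ and $\beta$ are obtained from $\alpha\in l^2_r$ by bounded linear maps, holomorphic in $(k,\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We solve the matrix equation
\begin{equation}\label{root}
\sum_{n\in\Z}m_n(k,\Omega)Z^n=0
\end{equation}
for $Z$ near $z_jI$. For $\mathcal{P}=0$ and $(k,\Omega)=(k_\star,0)$, the matrix $z_jI$ is a solution. The derivative in $Z$ there is left multiplication by $\partial_zh(k_\star,z_j)$, which is off-diagonal and, by Lemma \ref{wind}(1), invertible. The implicit function theorem gives a locally unique solution $Z_j$.

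Uniqueness and Proposition \ref{els}(2) give $Z_j(k_\star,0)=z_jI$, with no error term. Uniqueness also gives the formula for $Z_j^\TB(k,0)$. Differentiating \eqref{root} gives $\partial_\Omega Z_j^\TB(k_\star,0)=-(\partial_zh)^{-1}$.

Write $z^n-Z_j^n=q_n(z)(z-Z_j)$, where $q_n$ is a Laurent polynomial in $z$ and $Z_j$. By \eqref{root},
\[
m(z)=m_j^\flat(z)\,(z-Z_j),\qquad m_j^\flat=\sum m_nq_n .
\]
The holomorphic function $m_j^\flat$ is close to $h(k_\star,z)/(z-z_j)$. It is thus invertible on a fixed small disc $D_j$ about $z_j$. This proves (1). Note also that $m$ is invertible on $\{1/r\le|z|\le r\}\setminus\bigcup D_j$.

Let $Q$ be a right inverse of $\HTB(k_\star)$ on $l^2_r$. Then $\M=\HTB(k_\star)\,[1+Q(\M-\HTB(k_\star))]$, and the bracket is invertible. This gives the first assertion of (3).

Let $\M\alpha=0$ with $\alpha\in l^2_r$. For $n\in\Z$ define
\[
y_n=-(\mathcal{K}\alpha)_n\quad(n\ge0),\qquad y_n=\sum_{n'\ge0}m_{n'-n}\alpha_{n'}\quad(n<0),
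\]
where $\mathcal{K}$ is the corner part of $\M$. Then $|y_n|\lesssim4^{-|n|}\|\alpha\|_r$, so $\hat y(z)=\sum y_nz^{-n-1}$ is holomorphic for $\frac14<|z|<4$. With $\hat\alpha(z)=\sum_{n\ge0}\alpha_nz^{-n-1}$, the equation $\M\alpha=0$ says that $m\hat\alpha=\hat y$. Hence
\begin{equation}\label{contour}
\alpha_n=\frac1{2\pi i}\oint_{|z|=r}z^n\,m(z)^{-1}\hat y(z)\,dz .
\end{equation}
Move the contour to $|z|=1/r$, and let $\beta_n$ be the resulting integral. In $D_j$ we have $m^{-1}=(z-Z_j)^{-1}(m_j^\flat)^{-1}$, and $(z^n-Z_j^n)(z-Z_j)^{-1}$ is holomorphic. So $D_j$ contributes $Z_j^n\xi_j$, where $\xi_j=\frac1{2\pi i}\oint_{\partial D_j}m^{-1}\hat y\,dz$.
\end{proof}

\subsection{The endpoints of $\J$}\label{endpoints}

Now let $k_\star$ be an endpoint of $\J$. Then $J=1$, and we drop the index $j$. Let $\alpha(k,\Omega)$ be the holomorphic null vector in $l^2_r$, and write $\alpha_n=Z^n\xi+\beta_n$. Since $l^2\subset l^2_r$, there is an edge state if and only if $(Z^n\xi)\in l^2$. It is then unique up to a factor.

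The sequence $\alpha^\TB(k,0)$ is supported on $A$-sites, so $\xi^\TB(k,0)$ is a multiple of $(1,0)^\top$. This vector is nonzero at $k_\star$, because $\HTB(k_\star)$ is injective on $l^2_{1/r}$. Hence $|\xi|\asymp1$ near $(k_\star,0)$. Define
\[
\Ev(k,\Omega)=\det(\xi,Z\xi)=\det\big(\xi,(Z-z_\star)\xi\big).
\]

\smallskip\noindent{\it Step 1: if there is an edge state, then $\Ev=0$.}
In this case $k$ and $\Omega$ are real, and $Z^n\xi\to0$. If $\xi$ and $Z\xi$ were independent, we would have $Z^n\to0$. Both eigenvalues of $Z$ would then lie in the open unit disc. This contradicts Lemma \ref{slow}(1) and \eqref{symm}.

\smallskip\noindent{\it Step 2: the zero set of $\Ev$.}
By Lemma \ref{slow}(2), $\Ev^\TB(k,0)\equiv0$ and
\[
\partial_\Omega\Ev^\TB(k_\star,0)=\det\big(\xi^\TB,(\partial_\Omega Z^\TB)\xi^\TB\big)\ne0 .
\]
By (R), the zero set is the graph of a holomorphic function $\Omega(k)=O(\eps)$. Since $Z(k_\star,0)$ is a scalar matrix, $\Ev(k_\star,0)=0$. Therefore $\Omega(k_\star)=0$.

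\smallskip\noindent{\it Step 3: decay.}
On this graph $Z\xi=z(k)\xi$, where $z(k)=z^A(k)+O(\eps)$ is holomorphic and $z(k_\star)=z_\star=z^A(k_\star)$. The Schwarz lemma improves the error to
\begin{equation}\label{schwarz}
|z(k)-z^A(k)|\lesssim\eps\,|k-k_\star| .
\end{equation}
For real $k$ near $k_\star$, Lemma \ref{wind} shows that $\big|1-|z^A(k)|\big|\asymp|k-k_\star|$, and that $|z^A(k)|<1$ exactly when $k\in\J$. By \eqref{schwarz}, both statements also hold for $z(k)$.

Thus $\alpha(k,\Omega(k))\in l^2$ if and only if $k\in\J$. For these $k$, $\Omega(k)$ is real because $\He(k)$ is self-adjoint. The eigenvalues of $Z$ are then $z(k)$ and $1/\overline{z(k)}$. Neither lies on the unit circle, so the edge state eigenvalue is isolated.

\smallskip\noindent{\it Step 4: the eigenfunction.}
Let $k\in\J$ and $t=|k-k_\star|$. Then $\|\alpha^\TB(k,0)\|_{l^2}\asymp t^{-1/2}$. By \eqref{schwarz},
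\[
\sum_n|z(k)^n-z^A(k)^n|^2\lesssim\eps^2t^2\sum_nn^2(1-ct)^{2n}\lesssim\eps^2t^{-1}.
\]
The vectors $\xi$ and $\beta$ differ from their tight-binding values at $(k,0)$ by $O(\eps)$. Hence, after division by $\|\alpha^\TB(k,0)\|_{l^2}$ and a choice of phase, the null vector satisfies
\begin{equation}\label{close}
\|\alpha-\alpha^\TB(k)\|_{l^2}\lesssim\eps
\end{equation}
uniformly as $k\to k_\star$.

\medskip
To finish, cover $\R/2\pi\Z$ by finitely many of the neighborhoods of Sections \ref{away} and \ref{endpoints}, and let $\eta$ be smaller than their radii in $\Omega$. The local functions $\Omega(k)$ agree on overlaps, by uniqueness and analytic continuation. Set $E^\lambda(k)=E_D+\rho\Omega(k)$. This proves parts (1) and (2) of Theorem \ref{main}. The bound \eqref{close} holds on all of $\J$, and with \eqref{psi} it gives part (3).\qed

\section{The classical zigzag edge; proof of Theorem \ref{classical}}

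Here $f(k,z)=\zeta+z$, where $\zeta=1+e^{ik}$. We use the following facts from \cite[Theorem 2.2]{FW}. The spectrum of $\HTB(\pi)$ is $\{0,\pm1\}$. For $k\ne\pi$, the nonzero spectrum of $\HTB(k)$ lies in $\big|1-|\zeta|\big|\le|\Omega|\le1+|\zeta|$.

\subsection{Proof of part (1)}

Suppose the statement fails. By Theorem \ref{main} and Proposition \ref{els}(3), there is a sequence $\lambda\to\infty$ with real $(k,\Omega)\to(k_0,\Omega_0)$ and null vectors $\alpha\in l^2$ of $\M(k,\Omega)$, where $\Omega_0\ne0$ and $(k_0,\Omega_0)\ne(\pi,\pm1)$. Then $\HTB(k_0)+\Omega_0$ is not invertible. So $k_0\ne\pi$, and both zeros of
\[
\det(h(k_0,z)+\Omega_0)=\Omega_0^2-(\zeta+z)(\bar\zeta+1/z)
\]
lie on the unit circle.

Hence $\det m$ has two zeros in $\frac12\le|z|\le2$, counted with multiplicity. By \eqref{symm} at most one of them, $z'$, lies in the open unit disc. Normalize $\|\alpha\|_2=1$ and use \eqref{contour} with $r=2$. Since $\alpha\in l^2$, the function $\hat\alpha=m^{-1}\hat y$ has no pole in $|z|\ge1$. Moving the contour to $|z|=\frac12$ gives
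\[
\alpha_n=(z')^n\xi+O(2^{-n}),\qquad|\xi|\lesssim1,
\]
uniformly along the sequence. If there is no zero $z'$, the first term is absent.

A subsequence therefore converges in $l^2_2$ to a nonzero solution of $(\HTB(k_0)+\Omega_0)\alpha=0$ such that $\alpha_{n+1}-z_0\alpha_n\to0$ for some $z_0\in\C$. As $\zeta\ne0$, the vector $\alpha_{n+1}$ is obtained from $\alpha_n$ by a fixed $2\times2$ matrix, whose eigenvalues are the two zeros above. This matrix has no nonzero decaying orbit. Hence $\alpha_1=z_0\alpha_0$.

The equations at the first two $A$-sites are
\[
\bar\zeta\alpha_0^B+\Omega_0\alpha_0^A=0,\qquad\alpha_0^B+\bar\zeta\alpha_1^B+\Omega_0\alpha_1^A=0 .
\]
They now give $\alpha_0^B=0$ and then $\alpha_0^A=0$. So $\alpha=0$, a contradiction.\qed

\subsection{Proof of part (2)}

By part (1), we may assume that $k$ is close to $\pi$. For $|z|=1$, each of the two eigenvalues of $m(k,\Omega,z)$ increases with $\Omega$ and vanishes once. So the low-lying spectrum of $\Hb(k)$ consists of two intervals. The three complementary gaps contain $E_0-c_0$, $E_D$ and $E_0+c_0$, respectively. We show that $\He(k)$ has at most one eigenvalue in the middle gap and no low-lying eigenvalue in the other two.

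Let $L$ be the line $x_1=-d/2$. It meets no well, and $V_\sharp$ is the bulk potential to its right and zero to its left. By hypothesis, reflection in $L$ commutes with $\Hb(k)$. Let $T$ denote the trace on $L$. For low-lying $E$ in a gap, define Hermitian forms on the $k$-pseudo-periodic space $H^{-1/2}(L)$ by
\[
S(E)=T(\Hb(k)-E)^{-1}T^*,\qquad S_0(E)=TG_ET^* .
\]
The second is the Fourier multiplier $1/(2\kappa_l)$, where $\kappa_l=((k+2\pi l)^2-E)^{1/2}$, $l\in\Z$. The resolvent identity gives, with $\Gamma=\HH$,
\begin{equation}\label{S}
S_0^{-1/2}SS_0^{-1/2}=1+\Theta(1-g_0-\bg)^{-1}\Theta^*,\qquad\Theta F=S_0^{-1/2}TG_E\sum_\omega(vF_\omega)(\cdot-\omega).
\end{equation}
On the $l$-th Fourier mode, $G_E$ has the kernel $e^{-\kappa_l|x_1-y_1|}/(2\kappa_l)$. It follows that $\Theta$ is compact and $\|\Theta\|\lesssim\eps$. In particular, the negative index $\nu$ of $S$ is finite.

\smallskip\noindent{\it The index is constant on each gap.}
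Suppose $Sj=0$. Then $u=(\Hb(k)-E)^{-1}T^*j$ is even about $L$ and vanishes on $L$. Changing its sign on one side of $L$ yields a null vector of $\Hb(k)-E$. So $u=0$ and $j=0$. Thus $S(E)$ is invertible throughout the gap, and $\nu$ is constant there.

\smallskip\noindent{\it The index bounds the number of eigenvalues.}
Let $\Psi$ be an edge state and let $j=-2\partial_1\Psi|_L$. Let $\Psi_+$ and $\Psi_-$ be the even extensions of its restrictions to the right and to the left of $L$. Then $(\Hb-E)\Psi_+=T^*j$ and $(-\Delta-E)\Psi_-=-T^*j$. So $j\ne0$, and $(S+S_0)j=0$ because the two traces agree.

The form $S+S_0$ is strictly increasing in $E$. Its negative index therefore drops by at least the multiplicity at each eigenvalue. This index never exceeds $\nu$, since $S_0>0$. So the gap contains at most $\nu$ eigenvalues.

\smallskip\noindent{\it Computation of the index.}
At $E=E_0\pm c_0$, formula \eqref{schur} and Proposition \ref{els}(3) give $\|(1-g_0-\bg)^{-1}\|\lesssim\lambda^2$. Hence $\nu=0$, by \eqref{S}.

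Now let $E=E_D$, where $\|M_\HH^{-1}\|\lesssim\rho^{-1}$ on $l^2_k(\HH)$. If $F$ is supported on one side of $L$ and $F'$ is its mirror image, the kernel of $G_E$ displayed above gives
\[
\Theta F'=\Theta F,\qquad\|\Theta F\|^2=\langle F',\bg F\rangle .
\]
Apply this to the columns of $\Phi$, which are indexed by the sites $\omega$ modulo $\Z\bv_2$. Then $\fn\|\Theta F\|^2$ is a sum of weights of one-step paths, with phases, from the mirror image of $\omega$ to the translates of $\omega$. We estimate these by \eqref{w-bd} below. The two columns of $(\fn/\rho)^{1/2}\Theta\Phi$ which belong to sites adjacent to $L$ are equal and have norm $O(1)$. Every other column has norm $O(e^{-c\lambda\dist(\omega,L)})$. Also $\|\bg\Phi\|\lesssim\eps\rho^{1/2}$, by \eqref{gphi}.

Hence $(\fn/\rho)^{1/2}\Theta(1-N\bg)^{-1}\Phi$ is within $O(\eps)$ of a bounded operator of rank one. By \eqref{schur}, the operator \eqref{S} is a rank one perturbation of $1+O(\eps)$. So $\nu\le1$.\qed

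\section{Dispersion of the edge state curve; proof of Theorem \ref{dispersion}}

The assertion on $\sigma/\rho'$ is part of Proposition \ref{els-rad}.

We first show that $\mathfrak{a}$ and $\mathfrak{b}$ are smooth on $\overline\J$ and comparable to $\dist(k,\partial\J)$. Let $\alpha\ne0$ be any solution of $\HTB(k)\alpha=0$ supported on $A$-sites. Then $\mathcal{C}\alpha\ne0$. Otherwise its extension by zero would solve, on all of $\Z$, the recursion with the nonzero symbol $f(k,\cdot)$, and would vanish for $n<0$. It would then vanish identically. It follows that $\langle\alpha,\mathcal{D}\alpha\rangle>0$ as well. Both quadratic forms involve only finitely many entries of $\alpha$. Near an endpoint, the unnormalized solution of Section \ref{endpoints} has
\[
\|\alpha^\TB(k,0)\|_{l^2}^2=\frac{|\xi^\TB(k,0)|^2}{1-|z^A(k)|^2}+\text{(a smooth function of $k$)} .
\]
The claim now follows from Lemma \ref{wind}(1).

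Let $\alpha$ be the null vector of $\M(k,\Omega(k))$ in \eqref{close}. Take the inner product of $\M\alpha=0$ with $\alpha^\TB(k)$ and use \eqref{refined}. The terms containing $\theta_1$ and $\theta_2$ vanish, because $\HTB\alpha^\TB=0$. We find that
\[
e(k)=E^\lambda(k)-E_D-\sigma\mathfrak{b}(k)+\rho'\mathfrak{a}(k)
\]
satisfies $|e|\lesssim\eps|\gamma|$ on $\J$.

By Theorem \ref{main}(2), each derivative of $e$ is bounded on $\J$ uniformly in $\lambda$. The Landau--Kolmogorov inequality gives $|e'|\le C_n(\eps|\gamma|)^{1-1/n}$ for every $n$. Since $|\gamma|\gtrsim e^{-C\lambda}$, a large fixed $n$ yields $|e'|\lesssim\eps|\gamma|$, with a smaller $c$. As $e$ vanishes at both endpoints,
\[
|e(k)|\lesssim\eps\,|\gamma|\,\dist(k,\partial\J).
\]
One of $\sigma$, $\rho'$ is negligible compared with the other, so $|\sigma\mathfrak{b}-\rho'\mathfrak{a}|\asymp|\gamma|\dist(k,\partial\J)$. This proves \eqref{disp}.

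For the classical zigzag edge, $\alpha_n^\TB=(1-|\zeta|^2)^{1/2}((-\zeta)^n,0)^\top$. Only the $A$-sites with $n=0$ have a missing neighbor, and these neighbors are distinct. Hence $\mathfrak{a}=\mathfrak{b}=1-|\zeta|^2=-(1+2\cos k)$.\qed

\section{Armchair edges; proof of Theorem \ref{armchair}}\label{arm}

\subsection{Proof of part (1)}

By Section \ref{away}, it suffices to consider small $k$. We apply Lemma \ref{slow} with $k_\star=0$, $J=2$ and $z_2=\bar z_1\ne z_1$.

The matrix $\HTB(0)$ is real, so the two null vectors of Lemma \ref{weighted} may be taken real. Neither lies in $l^2_{1/r}$, so each has $\xi_2=\bar\xi_1\ne0$. One is supported on $A$-sites and the other on $B$-sites. By continuity, every null vector $\alpha\in l^2_r$ of $\M$ near $(0,0)$ satisfies
\begin{equation}\label{couple}
\|\alpha\|_r\lesssim|\xi_1^B|+|\xi_2^A|\qquad\text{and}\qquad\|\alpha\|_r\lesssim|\xi_1^A|+|\xi_2^B| .
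\end{equation}

Suppose $\alpha\in l^2$. Then $Z_j^n\xi_j\to0$ for each $j$ separately. Indeed, the characteristic polynomial of $Z_2$, evaluated at the shift $n\mapsto n+1$, annihilates the term $j=2$ of \eqref{expansion} and multiplies the term $j=1$ by an invertible matrix. If $k=\Omega=0$, then $Z_j=z_jI$. So $\xi_1=\xi_2=0$ and $\alpha=0$.

Let $k\ne0$ and $|\Omega|\le\eta|k|$. Put $\vartheta_j=(\log z_j^A)'(0)$. The difference $Z_j-Z_j^\TB$ is $O(\eps)$ and vanishes at $(0,0)$. Hence
\[
z_j^{-1}Z_j=I+k\big[\diag(\vartheta_j,-\bar\vartheta_j)+O(\eta+\eps+|k|)\big].
\]
The numbers ${\rm Re}\,\vartheta_1$ and ${\rm Re}\,\vartheta_2$ have opposite signs, because $\wind_1$ does not jump at $k=0$. So each $Z_j$ has one contracting and one expanding eigenline, and $\xi_j$ lies on the contracting one. For one value of $j$ this line is within $O(\eta+\eps+|k|)$ of the $A$-axis, and for the other it is equally close to the $B$-axis. One of the bounds \eqref{couple} now gives $\|\alpha\|_r\lesssim(\eta+\eps+|k|)\|\alpha\|_r$. Hence $\alpha=0$ if $\eta$ and $k$ are small.\qed

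\subsection{Proof of part (2)}

By complex conjugation, we may assume $0<k\le\pi$. Put $s=\sin(k/2)$ and $\tau=\gamma/\rho=O(\eps)$, and let $\Omega$ be real with $|\Omega|\le2s$. For this edge $f=1+z+e^{ik}/z$. Moreover $\mathcal{C}^*\mathcal{C}=\mathcal{D}=\Pi_0$, the projection onto the two sites with $n=0$.

\smallskip\noindent{\it Step 1: the method of images.}
Substitute $\alpha_n\mapsto e^{ink/2}\alpha_n$, which replaces $m_n$ by $e^{ink/2}m_n$. Reflection in the line $\R\bv_2$ fixes $\bv_A$ and $\bv_B$, and maps $n\bv_1+l\bv_2$ to $-n\bv_1+(l+n)\bv_2$. It preserves $M_\HH$, since $V_0$ is radial. After the substitution we therefore have $m_{-n}=m_n$. The symbol is then a function of $x=z+1/z$:
\[
\tilde m(x)=\begin{pmatrix}a&\bar b\\ b&a\end{pmatrix},\qquad a=\Omega+a_1,\quad b=1+e^{ik/2}x+b_1,\qquad-2\le x\le2 .
\]
By Proposition \ref{els}, the functions $a_1,b_1$ and each of their derivatives in $(k,\Omega,x)$ are $O(\eps)$. Both functions vanish at $(0,0,-1)$.

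Let $(X\alpha)_n=\alpha_{n+1}+\alpha_{n-1}$ on $l^2(\N_0)$, with $\alpha_{-1}=0$. Odd reflection about $n=-1$ shows that $\M_0=\tilde m(X)$ has the matrix $m_{n'-n}-m_{n+n'+2}$.

The difference $\M-\M_0$ can be computed term by term in \eqref{refined}. The polynomial in $\HTB$ is already a function of $X$, and contributes nothing. The remainder $\mathcal{R}$ contributes entries $O(\eps|\tau|4^{-n-n'})$. Thus, with $W=\diag(2^{-n})$,
\[
\M=\M_0+WBW,\qquad B=B^*=\tau\,(\Pi_0+O(\eps)).
\]

\smallskip\noindent{\it Step 2: the gap.}
Let $P=|b|^2-a^2=-\det\tilde m$ and $y=x+\cos(k/2)$. We have
\[
|1+e^{ik/2}x|^2=y^2+s^2,\qquad|a_1|+|b_1|\lesssim\eps(s+|y|).
\]
So $\partial_x^2P=2+O(\eps)$, and $\partial_xP=O(\eps s)$ at $y=0$. Hence $P$ attains its minimum $q=q(k,\Omega)$ at a point $x_0=-\cos(k/2)+O(\eps s)$. At $x_0$,
\begin{equation}\label{q}
a=\Omega+O(\eps s),\qquad|b|=s(1+O(\eps)),\qquad q=|b|^2-a^2,\qquad\partial_\Omega q=-2\Omega+O(\eps s).
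\end{equation}
The gap is the set where $q>0$. It is an interval $(\Omega_-,\Omega_+)$ with $\Omega_\pm=\pm s(1+O(\eps))$, as claimed.

\smallskip\noindent{\it Step 3: the resolvent of $\M_0$.}
Let $\Omega$ lie in the gap. The operator $X$ is diagonalized by the Chebyshev polynomials $U_n(x/2)$. With $u(x)=(2^{-n}U_n(x/2))_{n\ge0}\in l^2$, we obtain
\[
\G:=W\M_0^{-1}W=\int_{-2}^2\frac1{P}\begin{pmatrix}-a&\bar b\\ b&-a\end{pmatrix}\otimes u(x)u(x)^*\ \frac{\sqrt{4-x^2}}{2\pi}\,dx .
\]
Write $P=q+t^2$, where $t=t(x)$ has $t'=1+O(\eps)$ and uniformly bounded derivatives. If a function $F$ is bounded, and is $C^2$ near $0$, then $\int F(t)(q+t^2)^{-1}dt=\pi F(0)q^{-1/2}+O(1)$, since the linear Taylor term is odd. Therefore, uniformly in $k$ and $\Omega$,
\[
\G=\frac{\sqrt{4-x^2}}{2t'\sqrt q}\begin{pmatrix}-a&\bar b\\ b&-a\end{pmatrix}\otimes uu^*\,\Big|_{x=x_0}+O(1).
\]
The kernels of $\M$ and of $1+\G B$ have the same dimension. If $|\Omega|\le s/2$, then $\G=O(1)$, and there is no eigenvalue.

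Let $\pm\Omega\ge s/2$. The $2\times2$ matrix above has the eigenvalue $\mp(|a|+|b|)$. Its other eigenvalue has modulus $|b|-|a|\le\sqrt q$. Hence
\begin{equation}\label{beta}
\G=\G_1-\beta\,\xi\xi^*,\qquad\G_1=\G_1^*=O(1),\qquad\beta=\pm(1+O(\eps))\,\frac{\sqrt{3+s^2}}2\,\frac{|a|+|b|}{\sqrt q},
\end{equation}
where $\|\xi\|\lesssim1$ and $\langle\xi,\Pi_0\xi\rangle=1$. All terms are continuous in $\Omega$.

\smallskip\noindent{\it Step 4: existence and location.}
Let $Y=(1+\G_1B)^{-1}=1+O(\eps)$. The operator $1+\G B$ has a kernel, necessarily of dimension one, exactly when the continuous real function
\[
\Ev(\Omega)=1-\beta\langle\xi,BY\xi\rangle=1-\beta\tau\,(1+O(\eps))
\]
vanishes. On the side of the gap where $\Omega\tau<0$, we have $\Ev>1$. On the other side, $\Ev$ is close to $1$ at $|\Omega|=s/2$ and tends to $-\infty$ at the edge of the gap. So it has a zero there.

At any zero, \eqref{q} and \eqref{beta} give $q=\tau^2s^2(3+s^2)(1+O(\eps))$. By the last formula in \eqref{q},
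\[
|\Omega-\Omega_\pm|=\tfrac12\tau^2s(3+s^2)(1+O(\eps)),
\]
where $\pm$ is the sign of $\gamma$. This is \eqref{binding}.

\smallskip\noindent{\it Step 5: uniqueness.}
Where $\Ev\ne0$,
\[
W\M^{-1}W=(1+\G B)^{-1}\G=Y\G_1-\frac\beta\Ev\,(Y\xi)(Y\xi)^* ;
\]
to check this, multiply by $1+\G B$ and use $Y^*=1-BY\G_1$. Let $\Omega_1$ be a zero of $\Ev$. Then $0$ is a simple isolated eigenvalue of $\M(k,\Omega_1)$, with an eigenvector $\alpha$. Since $\partial_\Omega\M=1+O(\eps)>0$, the singular part of $\M^{-1}$ at $\Omega_1$ is a positive multiple of $\alpha\alpha^*/(\Omega-\Omega_1)$. So the zero is isolated, and near it $-\beta/\Ev$ has the sign of $\Omega-\Omega_1$. Thus $\Ev$ changes sign in the same direction at each of its zeros. Being continuous, it has only one.\qed

\section{Estimation of the matrix elements; proofs of Propositions \ref{els} and \ref{els-rad}}\label{proofs}

\subsection{Proof of Proposition \ref{els}}

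We use \cite[Lemma 15.6]{FLW}, restated as \cite[Lemma 11.3]{FW}. Together with the rotation invariance of $p_0$, it gives the following bounds for $|\by|\le r_0$ and nonzero $\bu\in\HH-\HH$:
\begin{align}
p_0(\by-\bu)&\lesssim e^{-c\lambda|\bu|}\,p_0(\by),\label{flw1}\\
p_0(\by-\bu)&\lesssim e^{-c\lambda|\bu|}\,\big(p_0(\by-\be)+p_0(\by+\be)\big)\qquad\text{if }|\bu|>d .\label{flw2}
\end{align}

At $E=E_0$ we have $g(\bu)\phi=\fn^{-1/2}v\,p_0(\cdot-\bu)$. So the one-step path with step $\bu$ has weight $\int v^2p_0\,p_0(\cdot-\bu)$. This equals $\rho$ if $|\bu|=d$, and by \eqref{flw2} it is $O(\rho e^{-c\lambda|\bu|})$ otherwise. Applying \eqref{flw1} to one factor in $\int v^2p_0(\cdot-\bu)^2$, we get
\begin{equation}\label{gphi}
\|g(\bu)\phi\|\lesssim\rho^{1/2}e^{-c\lambda|\bu|}.
\end{equation}
By \eqref{g-bd} and Cauchy's estimate, $g(\bu)\phi$ and the one-step weight change by $O(\rho e^{-c\lambda|\bu|})$ as $E$ varies in the disc $|E-E_0|\le10\rho$. In particular, \eqref{gphi} holds on this disc.

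For a path with at least two steps, use \eqref{gphi} for the first and last steps and \eqref{g-bd} for the others. The factor $(C\lambda^2)^l$ is absorbed, because $|\varpi|\ge ld$. We conclude that, for $|E-E_0|\le10\rho$,
\begin{equation}\label{w-bd}
w(\varpi)=\rho\,(1+O(\eps))\ \ \text{if }|\varpi|=d,\qquad|w(\varpi)|\le\rho\,e^{-c\lambda|\varpi|}\ \ \text{if }|\varpi|>d .
\end{equation}
For any fixed $C$, the sum of $e^{(C-c\lambda)|\varpi|}$ over all paths from a given site is $O(\eps)$.

\smallskip\noindent{\it The Dirac energy.}
The matrix $M_\HH$ is symmetric. It is invariant under translations in $\Lambda$, under rotation by $2\pi/3$ about a site, and under $\omega\mapsto\bv_A+\bv_B-\omega$. It follows that the two diagonal entries of its symbol are equal, and are unchanged when the character $\chi$ is replaced by $\bar\chi$.

One off-diagonal entry is $\sum_{\omega\in\bv_A+\Lambda}M_\HH(\bv_B,\omega)\chi(\omega-\bv_A)$. At a Dirac point, rotation of $\omega$ about $\bv_B$ multiplies $\chi(\omega-\bv_A)$ by a fixed primitive cube root of unity. So this entry vanishes, and likewise the other.

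At both Dirac points the symbol is therefore the same scalar. By \eqref{mu} and \eqref{w-bd} it equals $E-E_0+O(\eps\rho)$, and it is real for real $E$. It has exactly one zero in the disc. This zero is real, is equal to $E_0+O(\eps\rho)$, and is a double Floquet--Bloch eigenvalue of $\Hb$. By part (3), proved below, there is no lower one. So it is $E_D$.

\smallskip\noindent{\it Parts (1) and (2).}
In \eqref{paths}, write the sum over paths in $\HH_\sharp$ as the sum over paths in $\HH$, minus the sum over those which leave $\HH_\sharp$. In \eqref{fiber}, the first sum and the diagonal term give the Toeplitz part, with the bulk symbol. The second sum gives the corner part. A path which contributes to the term $(n,n',l)$ has $|n-n'|+|l|\lesssim|\varpi|$. If it leaves $\HH_\sharp$, it also has $n+n'\lesssim|\varpi|$. Parts (1) and (2) now follow from \eqref{mu}, \eqref{w-bd} and the preceding paragraphs.

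\smallskip\noindent{\it Part (3).}
The sum over paths is holomorphic and $O(\eps)$ in norm for $|E-E_0|\le c_1$. By \eqref{mu} and Cauchy's estimate, we can choose $c_0$ so that
\[
\|M_\Gamma(E)-M_\Gamma(E_0)-(E-E_0)\|\le\tfrac1{10}|E-E_0|,\qquad|E-E_0|\le c_0 .
\]
Also $\|M_\Gamma(E_0)\|\le(3+O(\eps))\rho$. Hence $\|M_\Gamma(E)^{-1}\|\lesssim|E-E_0|^{-1}$ for $4\rho\le|E-E_0|\le c_0$. At $E=E_0-c_0$, the operator $M_\Gamma$ is negative. So $1-g_0-\bg$ is positive, and there is no spectrum below this energy.\qed

\subsection{Proof of Proposition \ref{els-rad}}

Let $E$ be real with $|E-E_0|\le10\rho$. The function $\phi$ is radial. The mean value theorem for the equation $\Delta u=\kappa^2u$ gives
\[
\fn^{1/2}G_E(v\phi)(\bx)=\fm\,K_0(\kappa|\bx|)\quad(|\bx|>r_0),\qquad\fm=\frac{\fn^{1/2}}{2\pi}\int v\phi\,I_0(\kappa|\by|)\,d\by .
\]
By the same theorem, the one-step weights are $2\pi\fm^2K_0(\kappa|\bu|)$. At $E=E_0$ we thus have $\rho=2\pi\fm^2K_0(\kappa d)$ and $\rho'=2\pi\fm^2K_0(\kappa)$. In particular $\rho'\gtrsim e^{-C\lambda}$.

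The function $\fm(E)$ is holomorphic and $O(\lambda^Ce^{\kappa(E_0)r_0})$ for $|E-E_0|\le c_1$. By Cauchy's estimate and the formula for $\rho$, its relative variation over $|E-E_0|\le10\rho$ is $O(\lambda^Ce^{-\kappa(d-2r_0)})=O(\eps)$. Over the same range $\kappa$ varies by $O(\rho)$, and $N$ by $O(\lambda^2\rho)$. Define the scale
\[
\varsigma=\fm^2e^{-2\kappa(d-r_0)}\big|_{E=E_0}.
\]

\smallskip\noindent{\it Negligible paths.}
For $|\bu|\ge d$ we have $\fn^{1/2}\|g(\bu)\phi\|\lesssim\lambda\,\fm\,e^{-\kappa(|\bu|-r_0)}$. With \eqref{g-bd}, a path with $l\ge1$ steps has
\[
|w(\varpi)|\le\lambda^{Cl}\,\varsigma\,\exp\Big(-\kappa\Big[\sum_{j=1}^l(|\bu_j|-2r_0)-2(d-2r_0)\Big]\Big).
\]
The bracket is at least $c|\varpi|$, with three possible exceptions: one step of length $d$, one step of length $1$, and two steps of length $d$. All other paths have $|w|\le\varsigma e^{-c\lambda|\varpi|}$. As in the previous proof, they contribute to $\M$ an operator of size $O(\eps\varsigma/\rho)$.

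\smallskip\noindent{\it The exceptional paths.}
Single steps of length $d$ contribute a multiple of $\HTB$. Single steps of length $1$ have weight $\rho'(1+O(\eps))$. Two second neighbors have exactly one common nearest neighbor in $\HH$, which may or may not lie in $\HH_\sharp$. So the second neighbor adjacency operator of $\HH_\sharp$ is
\[
(\HTB)^2+\mathcal{C}^*\mathcal{C}-3 .
\]

Consider two steps of length $d$ through a site with bonds $\be_1,\be_2,\be_3$. The weight is $\langle u_i,Nu_j\rangle$, where $u_j=\fm\,v\,K_0(\kappa|\cdot-\be_j|)$. By symmetry it takes one value $t(E)$ when $i\ne j$, and the value $t(E)+\sigma(E)$ when $i=j$. Here
\[
\sigma(E)=\tfrac12\langle u_1-u_2,N(u_1-u_2)\rangle=\sigma(E_0)+O(\eps\varsigma).
\]
These paths contribute $t(E)(\HTB)^2+\sigma(E)(3-\mathcal{D})$ to $\rho\M$.

At $E=E_0$, we may take $u_1-u_2=v\varphi$, which is orthogonal to $\phi$. As quadratic forms on $\phi^\perp$, we have $N=1+v(\Ha-E_0)^{-1}v$. So $\sigma(E_0)$ is the number $\sigma$ defined in \eqref{sigma}. By \eqref{w-bd}, $\rho'+\sigma\lesssim\eps\rho$.

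\smallskip\noindent{\it The size of $\sigma$.}
We have $\frac12\|v\varphi\|^2\le\sigma\lesssim\lambda^2\|u_1\|^2$. Every neighborhood of the point $r_0\be/d$ contains a disc on which $|V_0|$ is bounded below. Near that point, $p_0(\cdot-R\be)$ is exponentially smaller than $p_0(\cdot-\be)$. Hence
\[
\sigma\ge e^{-o(\lambda)}\varsigma .
\]
On the other hand $V_0$ is smooth, so $|V_0(\by)|\le C_n(r_0-|\by|)^n$ for $|\by|\le r_0$ and every $n$. As $|\by-\be|\ge d-|\by|$, this gives $\sigma=O(\lambda^{-n}\varsigma)$ for every $n$. Finally,
\[
\varsigma/\rho'\asymp\lambda^{1/2}e^{\kappa(1-2d+2r_0)}=\lambda^{1/2}e^{2\kappa(r_0-r_\star)} .
\]
Therefore $\sigma/\rho'\to0$ if $r_0\le r_\star$, and $\sigma/\rho'\to\infty$ if $r_0>r_\star$. In both cases $|\gamma|\asymp\rho'+\sigma$. All the errors above thus have size $O(\eps|\gamma|/\rho)$ in $\M$.

\smallskip\noindent{\it The scalar term.}
Collecting terms gives \eqref{refined}, with $\tilde\theta_0(\Omega)=\rho^{-1}[\fn(\mu(E)-1)-3\rho'+3\sigma]$ in place of $\theta_0$. Evaluate the symbols of both sides at a Dirac point, with $\Omega=0$. There $m$ and $h$ vanish, so $\tilde\theta_0(0)=O(\eps|\gamma|/\rho)$. We move this constant into $\mathcal{R}$. By \eqref{mu}, $\theta_0=\tilde\theta_0(\Omega)-\tilde\theta_0(0)$ equals $\Omega(1+O(\eps))$.\qed

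\end{document}
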